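\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\cP{\mathcal P}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}
\newcommand\cY{\mathcal Y}
\newcommand\Res{\operatorname{Res}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[A commuting operator with simple spectrum]{Time and band limiting for matrix valued functions:\\ a commuting differential operator with simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A differential operator that commutes with the time-and-band limiting operator $S$ determines the eigenfunctions of $S$ if its spectrum is simple. For matrix valued functions this second half of the Bell Labs ``miracle'' was left open. We prove it for weights of any size that are a Jacobi weight times a matrix polynomial invertible off the endpoints. For all large time limits and all band limits, $S$ is a function of a self-adjoint differential operator with simple spectrum, whose order is bounded in terms of the weight alone.
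\end{abstract}

\maketitle

\section{Introduction}

Suppose that a signal is supported in a known window, and that a noisy piece of its transform has been measured. A stable reconstruction is built from the eigenfunctions of an integral operator $S$. The eigenvalues of $S$ cluster so tightly that these functions cannot be computed directly.

The solution found by Slepian, Landau and Pollak (see \cite{SP,Sl}) has two halves. There is a differential operator that commutes with $S$, and this operator has simple spectrum. The second fact is what turns its eigenfunctions into eigenfunctions of $S$. For scalar second order operators, such as those of \cite{GLP,G}, it comes from Sturm--Liouville theory.

Gr\"unbaum, Pacharoni and Zurri\'an \cite{GPZ2} obtained the first half for a $2\times2$ weight attached to the sphere. They left the second half open, together with the choice of a self-adjoint extension. The question is postponed again in their general second order construction \cite{GPZ3}. It is a real difficulty: a commuting matrix operator can have multiple eigenvalues, and then its eigenfunctions need not be eigenfunctions of $S$.

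\medskip

In this paper we prove the second half for all weights of Jacobi type, in the sense of Section 2. Starting from one commuting operator $T$ with nonsingular leading coefficient, we construct further commuting \emph{differential} operators that split every eigenspace of $T$ into lines. Combining them we get a single operator $T_*$ with simple spectrum, and
$$S=\varphi(T_*)$$
for a scalar function $\varphi$. The order of $T_*$ does not grow with the time limit $N$. Thus $T_*$ also gives a band matrix, of fixed width and with simple spectrum, that commutes with the full matrix of the problem. No value of the band limit and no resonant exponent is excluded.

The multiplicities are removed by monodromy. The equation $Tf=\lambda f$ has four singular points, and each local monodromy satisfies a quadratic relation. This lets us deform suitable eigenfunctions into two-dimensional spaces of solutions that are invariant under monodromy. A residue of products of these solutions is a differential operator, and it acts on the eigenspace as a projection of rank one.

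\medskip

Earlier work in the matrix valued case is mostly about existence. Second order commuting operators appear in \cite{GPZ2,GPZ3,E}; the construction in \cite{GPZ3} follows Perline \cite{P}. The most general result we know is that of Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ}. It gives a commuting operator of positive order for self-adjoint Darboux transformations of the classical families, under a genericity assumption, and makes no assertion about its spectrum. Commuting block tridiagonal matrices with simple spectrum are known for the $2\times 2$ weight of the sphere \cite{GPZ1}. In a scalar setting, \cite{BCV} writes the limiting operator as a polynomial in the commuting one. An example where simplicity fails for special parameters, and is restored by parity, is in \cite{CG}.

We borrow several tools. The index formula is Malgrange's \cite{Ma}. The central elements of Section 4.3 are known from rank one double affine Hecke algebras at $q=1$ \cite{O,EOR}. Building symmetries from products of eigenfunctions is a standard device in integrable systems. The dimension count of Section 5, which serves only to supply a first operator $T$, follows the method of \cite{CY,CGYZ}.

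\section{Preliminaries}

We say that an $R\times R$ weight on $(-1,1)$ is of \emph{Jacobi type} if
$$W(x)=w(x)A(x),\qquad w(x)=(1+x)^{\beta_-}(1-x)^{\beta_+},\qquad \beta_\pm>-1,$$
where $A$ is a real symmetric matrix polynomial, positive definite on $(-1,1)$, and $\det A$ has no zeros in $\CC\setminus\{\pm1\}$. The weight of \cite{GPZ2},
\begin{equation}\label{sphere}
W_{p,n}(x)=(1-x^2)^{\frac n2-1}\begin{pmatrix}px^2+n-p&-nx\\-nx&(n-p)x^2+p\end{pmatrix},\qquad 0<p<n,
\end{equation}
has $\det A=p(n-p)(1-x^2)^2$. The Gegenbauer weights of arbitrary size in \cite{KRR} are also of Jacobi type. For the weights that come from spherical functions on compact Gelfand pairs of rank one, the condition on $\det A$ is proved in \cite{PR}.

The operators of \cite{GPZ2} act from the right on each row of a matrix function. We transpose, and let operators act from the left on $\CC^R$-valued functions. Simplicity of the spectrum refers to this action.

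Fix $N\ge0$ and $\alpha\in(-1,1)$. We write
$$I_-=(-1,\alpha),\quad I_+=(\alpha,1),\quad q(x)=(x-\alpha)(1-x^2),\quad (f,g)_\pm=\int_{I_\pm}g^tWf\,dx,$$
and $(f,g)=(f,g)_-+(f,g)_+$. These forms are bilinear. Let $\cH_\pm=L^2(I_\pm,W)$, with inner product $(f,\bar g)_\pm$, and let $\cP_N$ be the space of vector polynomials of degree at most $N$. In $\cH_-\oplus\cH_+$, let $\chi_N$ and $\chi_\alpha$ be the orthogonal projections onto $\cP_N$ and $\cH_-$. The two operators of the problem are
$$S=\chi_\alpha\chi_N\chi_\alpha\ \text{ on }\cH_-,\qquad M=\chi_N\chi_\alpha\chi_N\ \text{ on }\cP_N.$$
In terms of the orthonormal matrix polynomials $Q_k$, the operator $S$ has kernel $\sum_{k\le N}Q_k^*(x)Q_k(y)$ and $M$ is a full block matrix.

\medskip

For a differential operator $C$ with rational coefficients, the formal adjoint $C^\dagger$ and the concomitant $[\,,\,]_C$ are given by Lagrange's identity
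\begin{equation}\label{lagrange}
\frac{d}{dx}[f,g]_C=g^tWCf-(C^\dagger g)^tWf.
\end{equation}
Suppose that $C$ and $C^\dagger$ have polynomial coefficients, and that $f,g$ are holomorphic at $\xi\in\{-1,\alpha,1\}$. The right side of \eqref{lagrange} is then integrable near $\xi$, so the limit $[f,g]_C(\xi)$ exists. It depends on finitely many Taylor coefficients of $f$ and $g$.

We call a differential operator $T$ \emph{admissible} if
\begin{itemize}
\item it has real polynomial coefficients and $T\cP_N\subset\cP_N$;
\item it is symmetric on polynomials for both forms $(\,,\,)_-$ and $(\,,\,)_+$.
\end{itemize}
The second condition means that $T^\dagger=T$ and that the boundary terms $[f,g]_T(\xi)$ vanish at the three points. We call $T$ \emph{nondegenerate} if its order $d$ is positive and the determinant of its leading coefficient is not identically zero.

Write $T=\sum_{k\le r}x^kp_k(x\partial)$, with $r\ge0$ minimal and $\deg p_k\le d$. Thus $T$ raises degrees by at most $r$. If $T$ is admissible and $r>0$, then $p_r$ vanishes at $\min(r,N+1)$ integers. Hence
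\begin{equation}\label{raise}
r\le d\qquad\text{whenever } N\ge d\ \text{ or }\ r\le N+1 .
\end{equation}
We will use the condition
\begin{equation}\label{H}
r\le N+1\qquad\text{and}\qquad W(x)^{-1}=O(|x|^{2N+2-r})\ \text{ as }x\to\infty.
\end{equation}
By \eqref{raise}, it is automatic once $N$ exceeds a bound that depends only on $W$ and $d$.

\section{Integral and differential operators}

Our aim is to find an admissible operator with simple spectrum. We first record that admissible operators commute with $S$, and identify the relevant self-adjoint extension.

\begin{prop}\label{commute}
An admissible operator $T$ commutes with $S$ on functions analytic on $[-1,\alpha]$, and with $M$ on $\cP_N$.
\end{prop}

\begin{proof}
Let $f$ be analytic on $[-1,\alpha]$, and extend $f$ and $Tf$ by zero. For $g\in\cP_N$,
$$(\chi_NTf,g)=(Tf,g)_-=(f,Tg)_-=(\chi_Nf,Tg)=(T\chi_Nf,g).$$
Thus $\chi_NTf=T\chi_Nf$, which gives both statements.
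\end{proof}

Let $\Omega$ be a disc, and let $\mathcal B^j$ be the Banach space of $\CC^R$-valued functions holomorphic in $\Omega$ and of class $C^j$ on $\bar\Omega$. Let $P=\sigma\partial^d+\cdots$ have coefficients holomorphic on $\bar\Omega$, with $\det\sigma\neq0$ on $\partial\Omega$. Then $P:\mathcal B^d\to\mathcal B^0$ is a compact perturbation of $\sigma\partial^d$. It is therefore Fredholm, with
\begin{equation}\label{index}
\operatorname{ind}P=Rd-\#\{\text{zeros of }\det\sigma\text{ in }\Omega\}.
\end{equation}
Shrinking $\Omega$ gives the same formula on germs at a point; see \cite{Ma}.

\begin{prop}\label{sa}
Let $T$ be admissible of order $d>0$, and let the determinant of its leading coefficient be a nonzero multiple of $q^{Rd/2}$. Then $T$ is essentially self-adjoint on polynomials in $\cH_\pm$. Its spectrum is discrete, and its eigenfunctions are the solutions of $Tf=\lambda f$ that are analytic on $\bar I_\pm$.
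\end{prop}

\begin{proof}
We treat $\cH_-$. Take $\Omega\supset[-1,\alpha]$ with $1\notin\bar\Omega$. By \eqref{index}, $T-\lambda:\mathcal B^d\to\mathcal B^0$ has index zero. For nonreal $\lambda$ it is injective by symmetry, hence bijective. Since $\mathcal B^0$ is dense in $\cH_-$, the operator $T$ is essentially self-adjoint on $\mathcal B^d$. Polynomials are dense in $\mathcal B^d$, so they form a core.

By the analytic Fredholm theorem, $(T-\lambda)^{-1}:\mathcal B^0\to\mathcal B^d$ is meromorphic in $\CC$. Stone's formula shows that the spectrum is contained in the set of poles. It also shows that the spectral projection at a pole $\lambda$ maps $\mathcal B^0$ into the finite dimensional kernel of $T-\lambda$ in $\mathcal B^d$. By density, this kernel is the whole eigenspace.
\end{proof}

The main work lies in the next proposition. We postpone its proof to Section 4, and that of the auxiliary Proposition \ref{exist} to Section 5, in order to reach the main results first.

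\begin{prop}\label{key}
Let $T$ be admissible and nondegenerate of order $d$, and assume \eqref{H}.
\begin{enumerate}
\item[(a)] The determinant of its leading coefficient is a nonzero multiple of $q^{Rd/2}$.
\item[(b)] There are admissible operators $C_1,\dots,C_l$ that commute with $T$, have orders bounded in terms of $W$ and $d$, and have the following property. On each eigenspace of $T$ in $\cH_-$, some real linear combination of the $C_i$ has simple spectrum.
\end{enumerate}
\end{prop}

\begin{prop}\label{exist}
There are integers $d$ and $N_1$, depending only on $R$ and $\deg A$, such that a nondegenerate admissible operator of order $d$ exists for all $N\geq N_1$ and all $\alpha$.
\end{prop}

\begin{thm}\label{main}
Let $W$ be of Jacobi type. Let $T$ be a nondegenerate admissible operator of order $d$ that satisfies \eqref{H}. Then there is an admissible operator $T_*$ commuting with $T$, of order at most $d_*=d_*(W,d)$, with the following properties.
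\begin{enumerate}
\item[(i)] $T_*$ is essentially self-adjoint on polynomials in $\cH_-$, and its spectrum is discrete and simple.
\item[(ii)] Every eigenfunction of $T_*$ is an eigenfunction of $S$. Hence $S$ is a function of $T_*$.
\item[(iii)] The matrix $L$ of $T_*|_{\cP_N}$ in the basis of orthonormal polynomials is symmetric, has simple spectrum and commutes with $M$. Its blocks $L_{jk}$ vanish for $|j-k|>d_*$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{key}(a) and \ref{sa}, $\cH_-$ is the orthogonal sum of countably many finite dimensional eigenspaces of $T$. On each of them the discriminant of $C=\sum t_iC_i$ is a nonzero polynomial in $t\in\RR^l$. So we can choose $t$ such that $C$ has simple spectrum on all of them. This gives an orthonormal basis of joint eigenfunctions of $T$ and $C$, whose pairs of eigenvalues $(\lambda_j,c_j)$ are distinct.

Let $e$ be the least odd integer with $ed>\operatorname{ord}C$, and put
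$$T_*=T^e+\tau C.$$
For real $\tau$ outside a countable set, the numbers $\lambda_j^e+\tau c_j$ are distinct. Proposition \ref{sa} applies to $T_*$, and (i) follows. Proposition \ref{commute} then gives (ii).

Restriction to $I_-$ is injective on $\cP_N$, so $L$ has simple spectrum. It is symmetric, and it commutes with $M$ by Proposition \ref{commute}. The band condition is empty if $N<d_*$. Otherwise it follows from \eqref{raise} and symmetry.
\end{proof}

\begin{thm}\label{all}
For every weight $W$ of Jacobi type there are integers $N_0$ and $d_*$ with the following property. For all $N\ge N_0$ and all $\alpha\in(-1,1)$, there is an admissible differential operator $T_*$ of order at most $d_*$ that satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{thm}

\begin{proof}
Apply Theorem \ref{main} to the operator of Proposition \ref{exist}. Condition \eqref{H} holds for large $N$.
\end{proof}

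For the weight \eqref{sphere} no restriction on $N$ is needed.

\begin{cor}\label{cor}
Let $\tilde D$ be the second order operator of \cite{GPZ2} for $W_{p,n}$, with any $N\ge0$ and any $\alpha$. Then $\tilde D$ is essentially self-adjoint on polynomials in $\cH_-$, with discrete spectrum of multiplicity at most two. It commutes with an operator $T_*$ that satisfies {\rm(i)--(iii)} and has order bounded independently of $N$ and $\alpha$.
\end{cor}

\begin{proof}
The operator $\tilde D$ is admissible by \cite[\S3 and \S4.2]{GPZ3}, and its leading coefficient is $-qI$. We have $r\le1$ and $W_{p,n}^{-1}=O(|x|^{-n})$, so \eqref{H} holds. Now apply Proposition \ref{sa} and Theorem \ref{main}. The bound on the multiplicity comes from Lemma \ref{local} below.
\end{proof}

Let us observe that $T$ itself cannot always serve as $T_*$. Take $W=\operatorname{diag}(w,(1-x)w)$ and $T=T_1\oplus(T_2+c)$, where $T_1,T_2$ are the scalar operators of \cite{G}. Choose $c$ so that an eigenfunction of $T_1$ in $\cP_N$ and an eigenfunction of $T_2+c$ outside $\cP_N$ have the same eigenvalue. Their sum is an eigenfunction of $T$ but not of $S$.

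\section{Properties of the relevant solutions}

In this section we prove Proposition \ref{key}. The operator $T$ is as in that statement, $\ell=Rd/2$, and $[\,,\,]=[\,,\,]_T$. We continue $W$ from $(-1,1)$ to the upper half plane.

\subsection{Local solutions}
Let $\cO_\xi$ be the space of $\CC^R$-valued holomorphic germs at $\xi$. We use the local coordinate $t=x-\xi$, or $t=1/x$ at infinity. Put
\begin{align*}
\cL_\xi&=\cO_\xi,& \cL'_\xi&=W^{-1}\cO_\xi\qquad(\xi=-1,\alpha,1),\\
\cL_\infty&=W^{-1}x^{-N-2}\cO_\infty,& \cL'_\infty&=x^N\cO_\infty .
\end{align*}
The last two spaces are the annihilators of each other for the pairing $\Res_\infty g^tWf$. By \eqref{lagrange}, the transpose of $C$ for this pairing is $C^\dagger$.

The operator $T$ preserves all these spaces. For finite $\xi$, this holds because $T$ and $WTW^{-1}$ have polynomial coefficients; the latter is the ordinary formal adjoint of $T$. It preserves $\cL'_\infty=\cP_N+x^{-1}\cO_\infty$ because $r\le N+1$, and it preserves $\cL_\infty$ by duality.

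Call $\xi$ \emph{resonant} if $W$ is single valued near $\xi$. The point $\alpha$ is always resonant. At a resonant point $\cL_\xi\subset\cL'_\xi$; at infinity this uses \eqref{H}. Define
$$\cN_\xi=\cL'_\xi\oplus\cL_\xi\log t\quad\text{if $\xi$ is resonant},\qquad \cN_\xi=\cL'_\xi\oplus\cL_\xi\quad\text{otherwise}.$$

\begin{lem}\label{local}
Proposition \ref{key}(a) holds. For every $\lambda\in\CC$ and $\xi\in\{-1,\alpha,1,\infty\}$, all solutions of $Tf=\lambda f$ lie in $\cN_\xi$. Moreover $T-\lambda$ maps $\cL_\xi$ onto itself, with a kernel $U_\xi(\lambda)$ of dimension $\ell$.
\end{lem}

\begin{proof}
We first show that $T$ preserves $\cN_\xi$. We must check that, at a resonant point, the commutator $\dot T=T\log t-(\log t)T$ maps $\cL_\xi$ into $\cL'_\xi$. At infinity, \eqref{H} gives $f=O(x^{N-r})$ for $f\in\cL_\infty$, and so $\dot Tf=O(x^N)$. At a finite point, take $f,g\in\cO_\xi$. Then $[f\log t,g]=[f,g]\log t+h$ with $h$ meromorphic, and \eqref{lagrange} gives
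$$g^tW\dot Tf=[f,g]/t+h'.$$
The residue of the right side is $[f,g](\xi)=0$. Since $g$ is arbitrary, $W\dot Tf$ is holomorphic.

In all cases we get an exact sequence $0\to\cL'_\xi\to\cN_\xi\to\cL_\xi\to0$ that is compatible with $T$. Let $\nu_\xi$ be the order of vanishing at $\xi$ of the determinant of the leading coefficient of $T$, written in the coordinate $t$. Multiplication by a fixed matrix function identifies each of $\cL_\xi,\cL'_\xi$ with $\cO_\xi$. By \eqref{index}, $T-\lambda$ has index $Rd-\nu_\xi$ on each of them. So it has index $2(Rd-\nu_\xi)$ on $\cN_\xi$.

Its kernel on $\cN_\xi$ has dimension at most $Rd$. Hence $\nu_\xi\ge\ell$ at the four points. On the other hand, the sum of the $\nu_\xi$ over the whole Riemann sphere is $2Rd=4\ell$. So equality holds at the four points and there are no other zeros, which is (a).

The index on $\cN_\xi$ is now $Rd$. Thus the kernel consists of all solutions, and the cokernel is zero. It follows that $T-\lambda$ is onto on the quotient $\cL_\xi$, where its index is $\ell$.
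\end{proof}

\subsection{Operators that commute with $T$}
Let $\cZ$ be the real algebra of all differential operators that commute with $T$ and have coefficients in $M_R(\RR[x,q^{-1}])$. It is closed under $\dagger$.

\begin{lem}\label{centralizer}
Every $C\in\cZ$ preserves the spaces $\cL_\xi$ and $\cP_N$, and its boundary terms vanish at $-1,\alpha,1$. In particular $C+C^\dagger$ is admissible.
\end{lem}

\begin{proof}
A $T$-invariant subspace of finite codimension in $\cL_\xi$ is all of $\cL_\xi$. Otherwise $T$ would have an eigenvalue $\lambda$ on the quotient, and $T-\lambda$ would not be onto.

Apply this remark to $\{f\in\cL_\xi:Cf\in\cL_\xi\}$. We find that $C$ preserves $\cL_\xi$, and the same holds for $C^\dagger$. So both have polynomial coefficients. By duality $C$ preserves $\cL'_\infty$, and hence $\cP_N$.

Let $b(f,g)=[f,g]_C(\xi)$. Computing the concomitant of $CT=TC$ in two ways gives
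$$[Tf,g]_C+[f,C^\dagger g]_T=[Cf,g]_T+[f,Tg]_C .$$
Thus $b(Tf,g)=b(f,Tg)$. The left kernel of $b$ is then $T$-invariant and of finite codimension in $\cL_\xi$. So $b=0$.
\end{proof}

\subsection{Monodromy}
Let $\cS_\lambda$ be the space of solutions of $Tf=\lambda f$ in the upper half plane. We identify it with $\CC^{2\ell}$ by means of initial values at a fixed point. The subspaces $U_\xi(\lambda)$ have constant dimension and are defined by linear equations holomorphic in $\lambda$. They therefore form holomorphic subbundles. We write $U_\pm=U_{\pm1}$ and often omit $\lambda$.

For finite $\xi$, define $\Gamma_\xi$ on $\cS_\lambda$ as follows: $W\Gamma_\xi u$ is the continuation of $Wu$ along a positive loop around $\xi$ that starts in the upper half plane. Put $c_\pm=e^{2\pi i\beta_\pm}$ and $c_\alpha=1$. The ordinary monodromy at $\pm1$ is $c_\pm^{-1}\Gamma_{\pm1}$. A large positive loop gives $\Gamma=\Gamma_1\Gamma_\alpha\Gamma_{-1}$. All these matrices are entire in $\lambda$. Set
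$$G=\Gamma_\alpha-1,\quad G_-=\Gamma_{-1}-1,\quad G_+=\Gamma_1^{-1}-1,\quad \gamma_-=c_--1,\quad\gamma_+=c_+^{-1}-1.$$
From the description of the solutions in Lemma \ref{local} we read off
\begin{gather*}
G\cS_\lambda\subset U_\alpha=\ker G,\qquad G_\pm\cS_\lambda\subset U_\pm,\qquad G_\pm^2=\gamma_\pm G_\pm,\\
\Gamma|_{U_\infty}=1,\qquad(\Gamma-1)(\Gamma-c_-c_+)=0.
\end{gather*}
For $u\in U_\infty$ we have $\Gamma_1^{-1}u=\Gamma_\alpha\Gamma_{-1}u$. Since $G^2=0$, this gives
\begin{equation}\label{jump}
G_+u=G_-u+Gu+GG_-u,\qquad GG_+u=GG_-u .
\end{equation}

\begin{lem}\label{center}
The operators $Z_\pm=GG_\pm+G_\pm G-\gamma_\pm G$ commute with all the $\Gamma_\xi$. They preserve $U_\alpha$ and $U_\infty$.
\end{lem}

\begin{proof}
Suppose that $X+aX^{-1}=s$ and $Y+bY^{-1}=s'$ are scalars. Then
$$XY+ab(XY)^{-1}=XY+YX-sY-s'X+ss',$$
and this operator commutes with $X$ and $Y$.

Apply this to both factorizations of $B=\Gamma_\alpha\Gamma_{-1}=\Gamma_1^{-1}\Gamma$. We see that $B+c_-B^{-1}=1+c_-+Z_-$ commutes with all the $\Gamma_\xi$. For $B=\Gamma_\alpha^{-1}\Gamma_1^{-1}=\Gamma_{-1}\Gamma^{-1}$ we get the same for $B+c_+^{-1}B^{-1}=1+c_+^{-1}-Z_+$.

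In particular $Z_\pm$ preserve $U_\alpha=\ker G$. We have $U_\infty=\ker(\Gamma-1)$, except possibly when $\infty$ is resonant and $\lambda$ is an eigenvalue of $T$ on the finite dimensional space $\cL'_\infty/\cL_\infty$. By continuity, $Z_\pm$ preserve $U_\infty$ for all $\lambda$.
\end{proof}

By Proposition \ref{sa}, the space $H_\pm=U_\pm\cap U_\alpha$, restricted to $I_\pm$, is the eigenspace of $T$ in $\cH_\pm$. We regard $H=H_-\oplus H_+$ as a subspace of $\cH_-\oplus\cH_+$. It is zero for nonreal $\lambda$. Put
$$K=\{u\in U_\infty: GG_-u=0\}.$$

\begin{lem}\label{cauchy}
The map $u\mapsto(G_-u,G_+u)$ embeds $K$ in $H$, and its first component maps $K$ onto $H_-$. The operator $G$ is injective on $K$.
\end{lem}

\begin{proof}
Let $u\in K$. By \eqref{jump}, $\phi=(G_-u,G_+u)$ lies in $H$. Since $\Gamma u=u$, the function $Wu$ extends holomorphically to $\CC\setminus[-1,1]$. Its value from below minus its value from above is $W\phi$. By Lemma \ref{local} its singularities at $-1,\alpha,1$ are integrable, and it is $O(z^{-N-2})$ at infinity. Therefore
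\begin{equation}\label{ct}
W(z)u(z)=\frac1{2\pi i}\int_{-1}^1\frac{W(x)\phi(x)}{z-x}\,dx\qquad\text{and}\qquad\phi\perp\cP_N .
\end{equation}
In particular $\phi$ determines $u$.

Suppose also that $Gu=0$. Then $G_-u=G_+u$ lies in $U_-\cap U_\alpha\cap U_+$, so it is entire. It is $O(|x|^N\log|x|)$ by Lemma \ref{local} and \eqref{H}. Thus $\phi\in\cP_N$, and \eqref{ct} gives $\phi=0$ and $u=0$.

Finally, let $f\in H_-$, extended by zero. By the proof of Proposition \ref{commute}, $\phi=f-\chi_Nf$ lies in $H$. Define $u\in\cL_\infty$ by \eqref{ct}. For every polynomial $g$, the residue $\Res_\infty g^tW(T-\lambda)u$ is a constant multiple of $(\phi,(T-\lambda)g)$, which is zero. Hence $(T-\lambda)u=0$. So $u\in K$ and $G_-u=(1-S)f$. The operator $1-S$ is injective, because no nonzero polynomial vanishes on $I_+$. It therefore maps the finite dimensional space $H_-$ onto itself.
\end{proof}

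\subsection{A curve of invariant planes}
Fix an eigenvalue $\lambda_0$ of $T$ in $\cH_-$. From now on $H$ and $K$ are taken at $\lambda_0$. The elements of $\cZ$ act on $\cS_\lambda$, holomorphically in $\lambda$. They commute with the $\Gamma_\xi$ and preserve the $U_\xi$. In particular the embedding $K\to H$ commutes with $\cZ$.

\begin{lem}\label{curve}
Let $C\in\cZ$ act on $H$ as a projection $\pi$, with $\pi H_-\ne0$. Then there are an integer $e\geq1$ and germs $\lambda(s)$, $a_\pm(s)$ and $u(s)\in U_\infty(\lambda(s))$, holomorphic at $s=0$, with the following properties. We write $\epsilon=s^e$ and $f=Gu$.
\begin{enumerate}
\item $\lambda(0)=\lambda_0$, the function $\lambda(s)$ is not constant, and $f(0)\neq0$.
\item $G_\pm u=a_\pm f+\epsilon u$ and $a_+-a_-=1+\epsilon$.
\item $(G_-u(0),G_+u(0))\in\pi H$.
\item For small $s\ne0$ the plane spanned by $u$ and $f$ is invariant under monodromy. On it, $\det\Gamma_{\pm1}=c_\pm$ and $\det\Gamma_\alpha=1$.
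\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda$ near $\lambda_0$, let $E(\lambda)$ be the Riesz projection of $C|_{\cS_\lambda}$ for the eigenvalues that tend to $1$. It is holomorphic in $\lambda$. Consider
$$F(\epsilon,\lambda)=G(G_--\epsilon):\ E(\lambda)U_\infty(\lambda)\longrightarrow E(\lambda)U_\alpha(\lambda).$$
For nonreal $\lambda$, Lemma \ref{cauchy} shows that $GG_-:U_\infty\to U_\alpha$ is bijective. It commutes with $E(\lambda)$. So $F$ is a square matrix and $\det F(0,\lambda)\not\equiv0$. The same lemma shows that $\det F(0,\lambda_0)=0$, because $\pi H_-\neq0$.

By the theorems of Weierstrass and Puiseux, $\det F$ vanishes along a curve $\epsilon=s^e$, $\lambda=\lambda(s)$ through $(0,\lambda_0)$. The kernel of $F$ along this curve is invariant under the commuting operators $Z_\pm$. After replacing $s$ by a root of $s$, we find in it a holomorphic vector $u(s)$ with $u(0)\neq0$ and $Z_\pm u=z_\pm u$. The functions $z_\pm(s)$ are holomorphic. We have $u(0)\in K\cap E(\lambda_0)\cS_{\lambda_0}$. This gives (3), and Lemma \ref{cauchy} gives $f(0)\neq0$.

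By \eqref{jump}, $GG_\pm u=\epsilon f$. So $v_\pm=G_\pm u-\epsilon u$ lies in $\ker G$. Moreover $G_\pm v_\pm=(\gamma_\pm-\epsilon)G_\pm u$. Hence
$$z_\pm v_\pm=Z_\pm v_\pm=GG_\pm v_\pm=\epsilon(\gamma_\pm-\epsilon)f .$$
The right side is not identically zero. Since $f(0)\ne0$, we conclude that $v_\pm=a_\pm f$ with $a_\pm$ holomorphic, and that
\begin{equation}\label{az}
a_\pm z_\pm=\epsilon(\gamma_\pm-\epsilon).
\end{equation}
Now \eqref{jump} gives (2).

The vectors $u$ and $f$ are independent, because $Gu=f\neq0$ and $Gf=0$. We also have $a_\pm G_\pm f=(\gamma_\pm-\epsilon)G_\pm u$. So for small $s\neq0$ the plane is invariant. On it $G$ is nilpotent, and $G_\pm$ has rank one and trace $\gamma_\pm$. This gives (4).

Suppose that $\lambda(s)$ were constant. Then $z_\pm$, being eigenvalues of fixed matrices, would be constant, and nonzero by \eqref{az}. This would force $a_+(0)=a_-(0)=0$, contrary to (2).
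\end{proof}

\subsection{From planes to differential operators}
With $u$ and $f$ as in Lemma \ref{curve}, define an operator $J_s$ of order less than $d$ by
$$J_sg=u(s)\,[f(s),g]-f(s)\,[u(s),g].$$
This expression is alternating in $u,f$. Let $c$ be the number $c_-$, $c_\alpha$ or $c_+$ attached to a finite singular point. By (4), continuation around that point multiplies the alternating products by $c^{-2}c$. It multiplies the factor $w$ of the concomitant by $c$. So the coefficients of $J_s$ are single valued.

By Lemma \ref{local} these coefficients are rational, with poles at $-1,\alpha,1$ of order bounded in terms of $W$ and $d$. Their order at infinity is bounded in the same terms, independently of $N$. Indeed, $u$ and its derivatives are $O(|x|^{-N-2}\|W^{-1}\|)$, while $f$ and its derivatives are $O(|x|^N\log|x|)$. Also, the coefficients of $T$ have degree at most $2d$ by \eqref{raise}.

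Thus all the $J_s$ lie in $\cY\otimes\CC$, for a real space $\cY$ of operators of order less than $d$ with coefficients in $M_R(\RR[x,q^{-1}])$. This space is independent of $\lambda_0$ and $\pi$, and its finite dimension depends only on $W$ and $d$.

For small $\delta$, and $\lambda$ close to $\lambda_0$, put
$$Y(\lambda)=\frac1{2\pi i}\oint_{|s|=\delta}\frac{J_s}{\lambda(s)-\lambda}\,\frac{\epsilon\,ds}{s}\ \in\ \cY\otimes\CC .$$

\begin{lem}\label{rankone}
The operator $Y(\lambda)$ preserves $\cS_\lambda$. For $g\in H_\pm$, and with $f_0=f(0)$,
\begin{equation}\label{formula}
Y(\lambda_0)g=\pm a_\pm(0)\,(f_0,g)_\pm\,f_0 ,
\end{equation}
where the right side means zero if $a_\pm(0)=0$.
\end{lem}

\begin{proof}
Let $g\in\cS_\lambda$ and let $v$ be $u(s)$ or $f(s)$. By \eqref{lagrange},
$$[v,g](x)=[v,g](x_0)+(\lambda(s)-\lambda)\int_{x_0}^xg^tWv .$$
The last term makes no contribution to the contour integral. So in $Y(\lambda)g$ the brackets may be evaluated at the fixed point $x_0$. Applying $T-\lambda$ then cancels the denominator, and the integral vanishes.

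Now let $g\in H_-$ and $\psi=G_-u\in U_-$. By (2), $\epsilon J_sg=\psi[f,g]-f[\psi,g]$. The bracket $[f,g]$ vanishes at $\alpha$, and $[\psi,g]$ vanishes at $-1$. So for $x\in I_-$,
$$\frac{\epsilon J_sg(x)}{\lambda(s)-\lambda_0}=-\psi(x)\int_x^\alpha g^tWf-f(x)\int_{-1}^xg^tW\psi .$$
The right side is holomorphic in $s$, and $Y(\lambda_0)g$ is its value at $s=0$. There $\psi=a_-(0)f_0$, which gives \eqref{formula}. For $g\in H_+$ we use $\psi=G_+u$ and integrate from $\alpha$ and from $1$. Both signs are then reversed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
For $Y\in\cY$, division by $T$ gives $TY-YT=\rho_1(Y)T+\rho_0(Y)$, where $\rho_0(Y)$ and $\rho_1(Y)$ have order less than $d$. Hence $Y$ preserves $\cS_\lambda$ if and only if
\begin{equation}\label{pencil}
\rho_0(Y)+\lambda\rho_1(Y)=0 .
\end{equation}
This is a finite real matrix pencil. By Kronecker's theory \cite[Ch.~XII]{Ga}, its kernel over $\RR(\lambda)$ has a basis of polynomials $Y_i(\lambda)=\sum_jY_{ij}\lambda^j$, of degree at most $\dim\cY$, whose values are independent at every $\lambda\in\CC$. Consequently every holomorphic germ of solutions of \eqref{pencil} is a combination of the $Y_i$ with holomorphic coefficients.

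The differential operator $\tilde C_i=\sum_jY_{ij}T^j$ acts on $\cS_\lambda$ as $Y_i(\lambda)$. Its commutator with $T$ kills every $\cS_\lambda$, so it is zero. Thus $\tilde C_i\in\cZ$. By Lemma \ref{centralizer}, the operators
$$C_i=\tfrac12(\tilde C_i+\tilde C_i^\dagger)$$
are admissible. They commute with $T$, do not depend on $\lambda_0$, and have order at most $d(\dim\cY+1)$.

Let $\mathcal E$ be the real algebra induced by $\cZ$ on $H$. By Lemma \ref{centralizer}, it is closed under transposition for the form $(\,,\,)$, which is positive definite on real functions. Write the identity of $H$ as a sum of minimal symmetric projections of $\mathcal E$. Let $\pi$ be one of them with $\pi H_-\ne0$. By minimality and the spectral theorem, every symmetric element of $\pi\mathcal E\pi$ is a multiple of $\pi$.

Apply Lemmas \ref{curve} and \ref{rankone} to $\pi$, and let $Y_0=Y(\lambda_0)|_H$. It is a complex combination of the $\tilde C_i|_H$. By \eqref{formula} it is symmetric, so it is the same combination of the $C_i|_H$. Since $a_\pm(0)f_0=G_\pm u(0)$, its range lies in $\pi H$ by (3). Therefore $Y_0=\pi Y_0\pi$. Taking real and imaginary parts, we get $Y_0=c\pi$ for some $c\in\CC$.

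We have $c\neq0$, because $f_0\neq0$ and $a_+(0)-a_-(0)=1$. But $Y_0$ has rank at most one on $H_-$. We conclude that $\pi H_-$ is a line, and that $\pi$ is a real combination of the $C_i|_H$. The space $H_-$ is the direct sum of these lines. A combination of the projections $\pi$ with distinct coefficients therefore has simple spectrum on $H_-$.
\end{proof}

\section{A first commuting operator}

Here we prove Proposition \ref{exist}. A dimension count gives many admissible operators, and a perturbation of the weight shows that one of them is nondegenerate.

\begin{lem}\label{count}
The admissible operators of order at most $2k$ form a real vector space of dimension at least $Rk-c$. The constant $c$ depends only on $R$ and on a bound for $\deg A$.
\end{lem}

\begin{proof}
At each $\xi\in\{-1,\alpha,1,\infty\}$ we diagonalize $A$ by congruence:
$$A=\Phi^t\operatorname{diag}(t^{k_i}e_i(t))\,\Phi,\qquad e_i(0)\neq0,$$
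where $\Phi$ is an invertible matrix of real convergent power series. The integers $k_i=k_{\xi,i}$ are bounded in terms of $R$ and $\deg A$. Their sum over all $\xi$ and $i$ is zero, being the degree of the divisor of $\det A$. At a finite point, let $w_\xi=w$ and let $f_i$ be the components of $\Phi f$. At infinity, let $w_\xi=t^{-2N-2}w(1/t)$ and let $f_i$ be the components of $x^{-N}\Phi f$.

Fix an order $j$ and a pair $i\le i'$, with $i<i'$ if $j$ is odd. Choose $a,b\ge0$ with $a+b=j$ that minimize $m=\max(k_i+a,k_{i'}+b)$. For a real convergent series $h$, the form
$$\int w_\xi\,t^mh(t)\big(f_i^{(a)}g_{i'}^{(b)}+g_i^{(a)}f_{i'}^{(b)}\big)\,dt$$
defines a formally symmetric operator near $\xi$. By the choice of $m$, this operator has holomorphic coefficients when written in the variables $f_i$. At a finite point its boundary terms vanish, since $w_\xi t^{k_i}$ and $w_\xi t^{k_{i'}}$ are integrable. Let $\mathcal T_{j,\xi}$ be the span of these operators, over all pairs, all $h$ and all orders up to $j$.

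Let $\mathcal G_j$ be the space of formally symmetric operators of order at most $j$ with coefficients in $M_R(\RR[x,q^{-1}])$. Let $\mathcal G_{j,\xi}$ be its analog with real meromorphic germs at $\xi$ as coefficients. The kernel of
$$\theta_j:\mathcal G_j\longrightarrow\bigoplus_\xi\mathcal G_{j,\xi}/\mathcal T_{j,\xi}$$
consists of admissible operators. The map $\theta_j$ restricts to $\theta_{j-1}$, and the induced map on quotients involves only leading coefficients.

For $T\in\mathcal G_j$, the coefficient of $\partial^j$ in $WT$ is $wB$, where $B$ is an arbitrary matrix over $\RR[x,q^{-1}]$ with $B^t=(-1)^jB$. The local condition on $B$ is that the entry $(i,i')$ of $(\Phi^{-1})^tB\Phi^{-1}$, multiplied by $t^{2j}$ at infinity, be divisible by $t^m$. These conditions define a vector bundle on the projective line. By Riemann--Roch, the induced map has index
$$\iota_j=\sum_{(i,i')}\Big(2j+1-\sum_\xi m\Big).$$

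For $j\ge|k_i-k_{i'}|$ we have $m=\lceil(j+k_i+k_{i'})/2\rceil$. So for large $e$, a pair $i<i'$ contributes $-\sum_\xi(k_i+k_{i'})$ to $\iota_{2e-1}+\iota_{2e}$, and a pair $i=i'$ contributes $1-\sum_\xi k_i$. The total is $R$. The remaining $\iota_j$ are bounded in number and size. Since $\dim\ker\theta_{2k}\ge\sum_{j\le2k}\iota_j$, the lemma follows.
\end{proof}

\begin{lem}\label{perturb}
There is a continuous family $\Psi_s$ of real matrix polynomials, of degree at most $R^2$, with $\det\Psi_s=1$ and $\Psi_0=I$, which has the following property. For small $s\neq0$, the matrix $M$ of the weight $\Psi_s^tW\Psi_s$ has simple spectrum.
\end{lem}

\begin{proof}
Let $V_\mu$ be a real eigenspace of $M$. We have $0<\mu<1$. Let $\omega$ be the function equal to $1-\mu$ on $I_-$ and to $-\mu$ on $I_+$. Then $f\in V_\mu$ satisfies $\int\omega\,g^tWf=0$ for all $g\in\cP_N$. Let $l(f)$ be the coefficient of $x^N$ in $f$, and let $m(f)=\int\omega\,x^{N+1}Wf$. For $f\neq0$,
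$$l(f)^tm(f)=\int\omega\,(x-\alpha)f^tWf<0 .$$
So $l$ and $m$ are injective on $V_\mu$.

Suppose that $\Psi_s=I+sxX+O(s^2)$. To first order, $\mu$ splits according to the eigenvalues, relative to $(\,,\,)$, of the form
$$m(f)^tX\,l(g)+m(g)^tX\,l(f)\qquad\text{on }V_\mu .$$
Every symmetric form arises from some $X$, so traceless $X$ give a subspace of codimension at most one. The forms with a repeated eigenvalue have codimension two. A generic traceless $X$ therefore splits all the eigenvalues at once. Write $X$ as a sum of at most $R^2$ real matrices $X_j$ with $X_j^2=0$, and take $\Psi_s=\prod_j(I+sxX_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Take $c$ from Lemma \ref{count} for the degree $\deg A+2R^2$. Fix $k>c+R^2$ and let $N\geq4k$.

For the weights of Lemma \ref{perturb}, any two admissible operators of order at most $2k$ commute with a matrix $M$ that has simple spectrum. So their commutator kills $\cP_N$. Having order at most $N$, it is zero. By \eqref{raise}, all these operators lie in a fixed finite dimensional space. Letting $s\to0$ along a sequence in a Grassmannian, we obtain a space $\mathcal A$ of \emph{commuting} admissible operators for $W$, of order at most $2k$, with $\dim\mathcal A\ge Rk-c$.

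The leading coefficient $\sigma$ of an element of $\mathcal A$ of order $j$ satisfies $W\sigma=(-1)^j\sigma^tW$. So it is diagonalizable, with real eigenvalues for even $j$ and imaginary ones for odd $j$. The leading coefficients of the elements of positive order commute. On a small interval they have analytic joint spectral projections $\Pi_1,\dots,\Pi_\rho$, with $\rho\le R$. These are permuted by complex conjugation.

Consider two elements of the same order $j>0$, whose leading coefficients have eigenvalues $a(x)$ and $b(x)$ on $\Pi_i$. Multiply the coefficient of $\partial^{2j-1}$ in their commutator by $\Pi_i$, and take the trace. We get $ab'=ba'$, so $a$ and $b$ are proportional over $\RR$. Thus a conjugate pair of projections accounts for at most one dimension of leading coefficients in each order. A real projection accounts for at most one in each even order, and for none in odd order. The elements of order zero are constant matrices.

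If some $\Pi_i$ were killed by all these leading coefficients, we would get $\dim\mathcal A\le(R-1)k+R^2<Rk-c$. So for each $i$ there is $T_i\in\mathcal A$, of order $d_i>0$, whose leading coefficient does not vanish on $\Pi_i$. Put
$$d=2\,(2k)!,\qquad T=\sum_iT_i^{\,d/d_i}.$$
The eigenvalues of the leading coefficients of the summands are real, and the nonzero ones all have the sign $(-1)^{d/2}$. Hence $T$ is nondegenerate of order $d$. It is admissible, being a sum of powers of admissible operators.
\end{proof}

\section{Conclusion and outlook}

For weights of Jacobi type, both halves of the Bell Labs result hold in any matrix size. The eigenfunctions of $S$ and the eigenvectors of $M$ are determined by a differential operator and a band matrix with simple spectrum, whose order and width do not depend on $N$ or $\alpha$.

This answers the spectral question of \cite{GPZ2} in the following form. The relevant extension of $\tilde D$ is its closure from polynomials; for the scalar prolate operator see \cite{K}. Every eigenspace of this extension is split into eigenlines of $S$ by a differential operator of bounded order that commutes with $\tilde D$. We have not decided whether that particular $\tilde D$ already has simple spectrum for all parameters.

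The operators $C_i$ are obtained from the finite linear system \eqref{pencil}. Our bounds on their orders, and on $N_0$, are crude. For numerical work one would like the smallest possible order, and lower bounds for the gaps in the spectrum of $T_*$. Weights of Laguerre and Hermite type are not covered here. For them infinity is an irregular singular point, and Stokes matrices would have to take the place of $\Gamma$.

\end{document}
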